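# Alexandrov's area–diameter conjecture holds near the doubled disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov conjectured that a closed convex surface of area $A$ and intrinsic diameter $D$ satisfies $A\le\frac\pi2D^2$, with equality for the doubly covered disc. We prove this, with the equality case, for every sufficiently thin convex body. In particular, the conjectured extremal is a strict local maximizer among all convex surfaces. The proof rests on an exact Fourier formula for the area of a convex polyhedron. The formula also gives a sharp inequality for all convex surfaces, in which $D/2$ is replaced by the mean distance from a point to the curvature. Separately, we lower the best general constant from $2\pi/3$ to $2.06$.

## 1. Results

A *convex surface* $M$ is the boundary of a convex body $K\subset\mathbb R^3$, or a doubly covered planar convex body $K$, with its intrinsic metric $d$. Write $A$ for its area, $D$ for its intrinsic diameter, and $\omega$ for its curvature measure, which has mass $4\pi$. Alexandrov [1] conjectured that
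$$A\le \tfrac{\pi}{2}D^2. \tag{1}$$

**Previous results.** For general surfaces, the ratio $A/D^2$ was bounded by $8/\pi\approx2.546$ (Calabi and Cao [3]), by $2.486$ (Shioya [10]), and most recently by $2\pi/3\approx2.094$ (Stehlík [11]).

The sharp inequality is known for special families: doubled planar sets, surfaces of revolution (Makuha; Abreu and Freitas), tetrahedra (Makai; Zalgaller), and rectangular boxes (Nikonorov and Nikonorova). See [6] for references. Freitas and Krejčiřík [6] proved it when some point has a one-point cut locus, which includes all ellipsoids. Under a countability hypothesis, they also proved (1) with an error term proportional to the length of a cut locus.

To my knowledge, it was not known whether the doubled disc is even a local maximizer. Our main theorem settles this, with no symmetry or regularity assumption. The *width* of $K$ is the least distance between two parallel planes enclosing it.

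**Theorem A.** *There is an absolute constant $\delta>0$ such that every convex surface of width at most $\delta D$ satisfies (1). Equality holds only if the surface is isometric to a doubled disc.*

The next inequality is sharp and needs no hypothesis.

**Theorem B.** *For every convex surface $M$ and every $m\in M$,*
$$A\le 2\pi\,\bar r(m)^2,\qquad\text{where}\quad \bar r(m)=\frac1{4\pi}\int_M d(m,z)\,d\omega(z).$$
*Equality holds exactly when $M$ is isometric to a doubled disc and $m$ is one of its two centres.*

Together these theorems remove the error term in [6] whenever the cut locus is small.

**Corollary.** *There is $\eta>0$ such that (1) holds in each of the following cases.*

1. *After scaling to $D=2$, the surface is within Gromov–Hausdorff distance $\eta$ of the doubled unit disc.*
2. *There are points $p,q$ with $\bar r(p)+\bar r(q)\le(1+\eta)D$.*
3. *The surface is smooth, and some point has a cut locus of diameter at most $\eta D$.*

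A short independent argument gives a modest improvement of the general constant.

**Theorem C.** *Every convex surface satisfies $A\le 2.06\,D^2$.*

We do not prove the full conjecture, and we do not compute $\delta$ or $\eta$.

**Outline.** We attach to a polyhedron a quantity $\mathcal E$ that measures its deviation from the doubled unit disc. After normalization, we prove
$$A\le2\pi-\mathcal E/3,\qquad D\ge2-o(\mathcal E).$$
The second estimate is the main difficulty. A shortest path can pass on either side of each of arbitrarily many vertices near the rim. We show that, to leading order, none of these choices shortens it.

## 2. Standard facts

We use the following results.

**(F1) Convergence** [1]. Suppose $K_k\to K$ in the Hausdorff metric and $\dim K\ge2$. Then the areas converge. There are homeomorphisms $\Pi_k:M_k\to M$ that change distances by amounts tending uniformly to zero, and $(\Pi_k)_*\omega_k\to\omega$ weakly. For polytopes tending to a planar set, one obtains $\Pi_k$ by projecting in a generic, almost normal direction and then adjusting radially.

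**(F2) Shortest paths** [1]. Shortest paths do not branch, and they contain no vertex in their interior. Two shortest paths with two common points either coincide between them or both have these points as endpoints. Toponogov's hinge comparison holds.

**(F3) Gradient exponential map** (Perelman and Petrunin; see [8]). There is a 1-Lipschitz map $T_mM\to M$ that agrees with the exponential map along all shortest paths from $m$.

**(F4) Lipschitz–volume rigidity** (Li [7]). A 1-Lipschitz surjection between convex surfaces of equal area is an isometry.

Let $\mathbb D$ be the doubled unit disc. For $0\le r\le2$, let $[r,t]\in\mathbb D$ be the point at distance $r$ from the upper centre along the meridian of angle $t$. The rim is $\{r=1\}$.

## 3. A Fourier formula for the area

We use Alexandrov's star unfolding (see [2]). Thurston [12] showed that, for fixed cone angles, area is a Hermitian form with one positive direction; see also [5]. We diagonalize this form in the manner of Hurwitz's proof of the isoperimetric inequality.

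Let $M$ be a convex polyhedral surface, and let $m$ be a point that is not a vertex. Identify $T_mM$ with $\mathbb C$, and put $r(x)=d(m,x)$. Choose a shortest path from $m$ to each vertex, and call these paths the *cuts*.

Number the vertices $v_j$ so that the initial directions $\alpha_j$ of their cuts increase. Extend the numbering periodically, with $\alpha_j$ increasing by $2\pi$ per period. Let $\omega_j$ be the curvature of $v_j$, and choose real numbers $t_j$ with
$$t_j-t_{j-1}=\omega_j/2 .$$
For $t_{j-1}<t<t_j$, put
$$v(t)=v_j,\qquad \alpha(t)=\alpha_j,\qquad r(t)=r(v_j),\qquad a(t)=a_j:=r(v_j)e^{i\alpha_j}.$$
The function $a$ is $2\pi$-periodic. Write $a(t)=\sum_n\hat a_ne^{int}$.

**Proposition 1.** *We have $\hat a_2=0$ and*
$$A=2\pi\sum_{n\ne2}\frac{n}{2-n}\,|\hat a_n|^2. \tag{2}$$

*Proof.* Cutting $M$ along the cuts gives a flat disc $P$. Develop it into $\mathbb C$, preserving orientation. The point $m$ becomes a sequence of corners of $P$, one for each sector $[\alpha_j,\alpha_{j+1}]$. Let $X_j$ be the image of this corner, and let $b_j$ be the image of $v_j$.

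In sector $j$, the development has the form $\exp_m w\mapsto X_j+u_jw$ with $|u_j|=1$. The angle of $P$ at $v_j$ is $2\pi-\omega_j$, so $u_j=e^{-i\omega_j}u_{j-1}$. After rotating the plane, $u_j=-e^{-2it_j}$. Thus
$$b_j=X_{j-1}-e^{-2it_{j-1}}a_j=X_j-e^{-2it_j}a_j .$$
Put $b(t)=b_j$ on $(t_{j-1},t_j)$, and put $X(t)=b(t)+e^{-2it}a(t)$. Then $X$ extends to a continuous periodic function with $X(t_j)=X_j$, and
$$X'=-2ie^{-2it}a,\qquad b=X-\tfrac i2X'. \tag{3}$$

The polygon $\dots,X_{j-1},b_j,X_j,\dots$ traverses the developed boundary of $P$ negatively. By Stokes' theorem,
$$A=-\frac12\sum_j\operatorname{Im}\big(\bar b_j(X_j-X_{j-1})\big)=-\frac12\int_0^{2\pi}\operatorname{Im}(\bar bX')\,dt .$$
Writing $X=\sum_k c_ke^{-ikt}$, we get $A=\frac\pi2\sum_k k(2-k)|c_k|^2$. By (3), $\hat a_n=\frac{2-n}{2}c_{2-n}$. This proves both claims. ∎

Only the term $n=1$ in (2) is positive. Therefore
$$A\le2\pi|\hat a_1|^2-\frac13\int_0^{2\pi}|a-\hat a_0-\hat a_1e^{it}|^2\,dt,\qquad |\hat a_1|\le\bar r(m). \tag{4}$$

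**Normalization.** Scale $M$ and shift the parameter $t$ so that $\hat a_1=1$. Translate the development so that $X$ has mean zero. Define
$$\mathcal E=\int_0^{2\pi}|a(t)-e^{it}|^2\,dt,\qquad h(t)=e^{it}X(t).$$
Since $a$ is a step function, $\mathcal E>0$. By (3),
$$\frac1{2\pi}\int_0^{2\pi}h\,dt=2,\qquad \sup|h-2|\le C\sqrt{\mathcal E}. \tag{5}$$
Here and below, $C$ and $c$ denote positive absolute constants.

**Marked points.** A *marking* of a point $x\ne m$ consists of a shortest path from $m$ to $x$, a real number $\alpha_x$ representing its initial direction, and an index $j$ with $\alpha_x\in[\alpha_j,\alpha_{j+1}]$. Put
$$t_x=t_j,\qquad a_x=r(x)e^{i\alpha_x},\qquad b_x=X(t_x)-e^{-2it_x}a_x .$$
Then $b_x$ is the developed image of $x$. It is independent of the marking unless $x$ is an interior point of a cut.

The ordering of the cuts gives
$$(t-t_x)\big(\alpha(t)-\alpha_x\big)\ge0. \tag{6}$$
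Integrating (3) gives, for all $t\in\mathbb R$ and $w\in\mathbb C$,
$$X(t)-e^{-2it}w-b_x=-e^{-2it}(w-a_x)-2i\int_{t_x}^{t}e^{-2i\tau}\big(a(\tau)-a_x\big)\,d\tau. \tag{7}$$

## 4. Rigidity and the proof of Theorem B

When working with a sequence of polyhedra, we usually suppress the index. The symbol $o(1)$ denotes a quantity that tends to zero along the sequence, uniformly in all other variables.

**Lemma 2.** *Suppose normalized polyhedra converge to a convex surface $M_\infty$, and $\mathcal E\to0$. Then, for all $t$ and all marked points $x$,*
$$\alpha(t)=t+o(1),\qquad \alpha_x=t_x+o(1),\qquad b_x=(2-r(x))e^{-it_x}+o(1). \tag{8}$$
*Moreover, $M_\infty$ is isometric to $\mathbb D$. Along a subsequence, the identification can be chosen so that $\Pi(m)$ tends to the upper centre, and $\Pi(x)$ is within $o(1)$ of $[\min(r(x),2),t_x]$.*

*Proof.* The function $\alpha$ is nondecreasing and increases by $2\pi$ per period. Also $e^{i\alpha(t)}\to e^{it}$ in measure. Hence $\alpha(t)-t\to0$ uniformly, after adding a multiple of $2\pi$ to $\alpha$. In particular, $\max_j\omega_j\to0$. Together with (5), this proves (8).

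We now construct two 1-Lipschitz maps into $M$. The first is given by (F3): it is a map $f:\mathbb C\to M$ with $f(a_x)=x$ for every marked point $x$.

For the second, glue to the two banks of each cut of $P$ an isosceles triangle with apex $v_j$ and apex angle $\omega_j$. The result is a flat disc $\widehat P$. Its development is a local isometry, and its developed boundary is the polygon with vertices $X_j$. This polygon is uniformly close to the curve $2e^{-it}$. By degree, the development is therefore a one-sheeted covering over $\{|w|<3/2\}$.

Collapse each added triangle onto its cut, preserving distance from the apex. This is a 1-Lipschitz map $\widehat P\to M$. Composing it with the inverse development gives a 1-Lipschitz map $g:\{|w|<3/2\}\to M$. It satisfies $g(b_x)=x$ whenever $|b_x|<3/2$.

Pass to subsequential limits $f_\infty,g_\infty$ with values in $M_\infty$. Outside a set of measure $o(1)$ we have $f(a(t))=g(b(t))$. Hence $f_\infty(e^{it})=g_\infty(e^{-it})$ for every $t$. The formula
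$$[r,t]\longmapsto\begin{cases}f_\infty(re^{it}),&r\le1,\\ g_\infty((2-r)e^{-it}),&r\ge1\end{cases}$$
therefore defines a 1-Lipschitz map $\mathbb D\to M_\infty$.

Its image lies within distance $2$ of $f_\infty(0)$. By (8), the image contains every point within distance $3$ of $f_\infty(0)$. Since $M_\infty$ is connected, the map is onto. By (2), $M_\infty$ has area $2\pi$, so (F4) shows that the map is an isometry. The assertion about marked points follows from the construction. ∎

*Proof of Theorem B.* For polyhedra with a base point that is not a vertex, the inequality follows from (4). The general case follows by approximation and (F1).

Suppose equality holds. Approximate by polyhedra and normalize them. By (4), $\bar r(m)\to1$ and $a-\hat a_0-e^{it}\to0$ in $L^2$. The mean of $|w+e^{it}|$ exceeds $1$ unless $w=0$, so $\hat a_0\to0$. Thus $\mathcal E\to0$, and Lemma 2 identifies the surface and the point. The converse is immediate. ∎

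## 5. The diameter estimate

**Proposition 3.** *Consider a sequence of three-dimensional convex polytopes converging to a flat unit disc. One can choose base points so that, after normalization and along a subsequence,*
$$\mathcal E\to0,\qquad A\le2\pi-\mathcal E/3,\qquad D\ge2-o(1)\,\mathcal E .$$

### Step 1. The base point

Choose $m$ to minimize $\int d(m,z)^2\,d\omega(z)$, and choose cuts from $m$. By hinge comparison, every direction $\xi$ at $m$ satisfies
$$\sum_j\omega_j\,d(m,v_j)\cos\angle(\xi,\text{cut }j)\le0 .$$
If $m$ were a vertex, each cosine would have positive mean over $\xi$, which is impossible. Thus $m$ is not a vertex, and the inequality gives $\hat a_0=0$.

On either sheet of $\mathbb D$, the limiting function being minimized is $4\pi(1+|w|^2)$. So $m$ tends to a centre, and $\bar r(m)\to1$. Since $A\to2\pi$, (4) shows that the normalizing scale tends to $1$. It also gives
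$$A\le2\pi-\mathcal E/3,\qquad \mathcal E\to0 .$$
We pass to the subsequence and identification supplied by Lemma 2.

Put
$$\epsilon(t)=|a(t)-e^{it}|+\sqrt{\mathcal E}.$$
By (5) and (8),
$$|r(t)-1|+|\alpha(t)-t|+|b(t)-e^{-it}|\le C\epsilon(t). \tag{9}$$
Let $s(\theta)$ be the supremum of the averages of $\epsilon$ over intervals containing $\theta$. The Hardy–Littlewood maximal theorem gives
$$\int_0^{2\pi}(\epsilon^2+s^2)\le C\mathcal E. \tag{10}$$
We consider only values of $\theta$ for which neither $\theta$ nor $\theta+\pi$ is one of the $t_j$. For these, $s(\theta)\ge\epsilon(\theta)>0$.

### Step 2. Test points

There are two short routes between opposite points near the rim, one across each sheet. We choose test points for which the two routes have almost the same lower bound.

**Lemma 4.** *For each such $\theta$ there is a marked point $x=x(\theta)$ with the following properties, where $s=s(\theta)$:*
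$$|t_x-\theta|+|\alpha_x-\theta|+|a_x-e^{i\theta}|+|b_x-e^{-i\theta}|\le\min\{Cs,o(1)\}, \tag{11}$$
$$\begin{aligned}\operatorname{Re}(e^{-i\theta}a_x)&=\tfrac12\operatorname{Re}h(\theta)+o(1)s^2,\\ \operatorname{Re}(e^{i\theta}b_x)&=\tfrac12\operatorname{Re}h(\theta)+o(1)s^2 .\end{aligned} \tag{12}$$

*Proof.* Set
$$\rho=\frac{\operatorname{Re}h(\theta)}{2\cos(\alpha(\theta)-\theta)} .$$
Then $|\rho-1|\le\min\{Cs,o(1)\}$. Consider the topological rectangle
$$Q=\Pi^{-1}\{[r,t]:|r-1|\le\tfrac12,\ |t-\theta|\le\tfrac12\}.$$
For points of $Q$, use markings with $|t_x-\theta|<1$. Let $S_-$ be the set of points of $Q$ admitting such a marking with $t_x\le\theta$. Define $S_+$ similarly with $t_x\ge\theta$.

These sets are closed and cover $Q$. By Lemma 2, they contain the sides $t=\theta-\frac12$ and $t=\theta+\frac12$, respectively. Apply the Poincaré–Miranda theorem to the functions
$$d(\cdot,S_-)-d(\cdot,S_+)\qquad\text{and}\qquad r(\cdot)-\rho .$$
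We obtain a point $x\in S_-\cap S_+$ with $r(x)=\rho$.

Denote the data of its two markings by $t',\alpha',a'$ and $t'',\alpha'',a''$, where $t'<\theta<t''$. Put
$$\ell=t''-t',\qquad\beta=\alpha''-\alpha' .$$
Both are $o(1)$, by Lemma 2. By (6), $\alpha'\le\alpha(\tau)\le\alpha''$ on $(t',t'')$. On this interval, therefore,
$$a(\tau)-a'=(r(\tau)-\rho)e^{i\alpha(\tau)}+O(\beta),\qquad\text{and}\qquad\int_{t'}^{t''}|r(\tau)-\rho|\,d\tau\le C\ell s . \tag{13}$$

If $x$ is an interior point of a cut, its shortest path from $m$ is unique, so $\beta=0$. Otherwise the two markings give the same $b_x$. Then (7) and (13) give
$$c\beta\le|a''-a'|\le2\int_{t'}^{t''}|a-a'|\le C\ell(s+\beta).$$
In both cases $\beta\le C\ell s=o(1)s$. Next, by (9),
$$\frac{\ell^2}{4}\le\int_{t'}^{t''}|\tau-\alpha'|\,d\tau\le C\ell s+\ell\beta .$$
Hence $\ell\le Cs$.

Give $x$ its first marking. The bounds just proved, together with (5) and (9), give (11). They also give
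$$|\cos(\alpha'-\theta)-\cos(\alpha(\theta)-\theta)|\le Cs\beta=o(1)s^2,$$
which proves the first line of (12).

Finally, (7) with $t=\theta$ and $w=a_x$ reads
$$h(\theta)-e^{-i\theta}a_x-e^{i\theta}b_x=-2i\int_{t'}^\theta e^{i\theta-2i\tau}(a(\tau)-a')\,d\tau .$$
Insert (13), and note that $e^{i(\theta-2\tau+\alpha(\tau))}=1+o(1)$. The leading term on the right is purely imaginary. So the real part has absolute value at most $o(1)\ell s+C\ell\beta=o(1)s^2$. This proves the second line of (12). ∎

### Step 3. A one-sided estimate

For $x=x(\theta)$, define
$$\begin{aligned}\Lambda_1(t,\theta)&=\operatorname{sgn}(t-t_x)\,e^{-i\theta}\big(a(t)-a_x\big),\\ \Lambda_2(t,\theta)&=\operatorname{sgn}(t-t_x)\,\overline{e^{i\theta}\big(b(t)-b_x\big)} .\end{aligned}$$
In Step 4, their imaginary parts will measure the change in length caused by passing on the other side of $v(t)$. The next lemma shows that this change is almost nonnegative.

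Put $u=\epsilon(t)+s(\theta)$. For a large absolute constant $C_0$, define
$$W(t,\theta)=u\,\mathbf 1_{\{|t-\theta|\le C_0u\}} .$$
Splitting according to which of $\epsilon(t)$ and $s(\theta)$ is larger, we obtain from (10)
$$\int_0^{2\pi}\!\!\int_{\theta-2\pi}^{\theta+2\pi}W(t,\theta)\,dt\,d\theta\le C\mathcal E. \tag{14}$$

**Lemma 5.** *Suppose that $|t-\theta|\le\pi+o(1)$, and that $\Pi(v(t))$ is at distance at least $1/4$ from $[1,\theta+\pi]$. Then, for $\Lambda=\Lambda_1$ or $\Lambda_2$ and any complex factor $1+o(1)$,*
$$\operatorname{Im}\big((1+o(1))\Lambda(t,\theta)\big)\ge-o(1)\,W(t,\theta).$$

*Proof.* By (9) and (11),
$$\Lambda=\operatorname{sgn}(t-t_x)\big(e^{i(t-\theta)}-1\big)+O(u). \tag{15}$$

First suppose that $|t-\theta|>C_0u$. For large $C_0$, the signs of $t-t_x$ and $t-\theta$ agree. Also $u<4/C_0$, so $\Pi(v(t))$ is close to $[1,t]$. The distance hypothesis then forces $|t-\theta|\le\pi-1/8$. If $C_0$ is large enough, (15) gives
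$$\operatorname{Im}\Lambda\ge c|t-\theta|,\qquad |\Lambda|\le C|t-\theta| .$$
The quantity in the lemma is thus nonnegative.

Now suppose that $|t-\theta|\le C_0u$. Then $|\Lambda|\le Cu$, so it suffices to show $\operatorname{Im}\Lambda\ge-o(1)u$. We prove two lower bounds.

By (8), each of $\operatorname{Im}\Lambda_1$ and $\operatorname{Im}\Lambda_2$ is within $o(1)$ of a multiple of $|\sin(t-\theta)|$. The multiples are $r(t)$ and $2-r(t)$, respectively. Since $r(t)\le2+o(1)$,
$$\operatorname{Im}\Lambda\ge-o(1). \tag{16}$$

We also claim that
$$\operatorname{Im}\Lambda\ge-Cu^2. \tag{17}$$
Since $|\Lambda|\le Cu$, we may assume that $u$ is below a small absolute constant. Then $|\alpha(t)-\alpha_x|\le Cu<\pi$, and the ordering (6) gives
$$\operatorname{sgn}(t-t_x)\operatorname{Im}\big(e^{-i\alpha_x}(a(t)-a_x)\big)=r(t)\sin|\alpha(t)-\alpha_x|\ge0 .$$
Replacing $e^{-i\alpha_x}$ by $e^{-i\theta}$ changes the left side by $O(u^2)$. This proves (17) for $\Lambda_1$.

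For $\Lambda_2$, use (7) with $w=a(t)$. The interval of integration lies within $Cu$ of $\theta$. On it, $|a(\tau)-a_x|\le\epsilon(\tau)+Cu$. The integral is therefore $O(u^2)$, by the definition of $s$. Hence
$$e^{i\theta}(b(t)-b_x)=-e^{-i\theta}(a(t)-a_x)+O(u^2).$$
So $\operatorname{Im}\Lambda_2=\operatorname{Im}\Lambda_1+O(u^2)$, and (17) follows.

Finally, $\min\{o(1),Cu^2\}\le o(1)u$, since a minimum is at most the geometric mean. Thus (16) and (17) prove the lemma. ∎

### Step 4. The distance between opposite test points

Let $x=x(\theta)$ and $y=x(\theta+\pi)$. Put
$$e(\theta)=s(\theta)^2+\int_{\theta-2\pi}^{\theta+2\pi}W(t,\theta)\,dt .$$
We will prove
$$d(x,y)\ge\tfrac12\operatorname{Re}\big(h(\theta)+h(\theta+\pi)\big)-o(1)\big(e(\theta)+e(\theta+\pi)\big). \tag{18}$$

**General position.** Move each of $x,y$ slightly back along its marked path, and then slightly into its marked sector. The moves can be arbitrarily small, so they preserve (11) and (12). We may thus assume that $x,y$ lie on no cut, that their shortest paths $\sigma_x,\sigma_y$ from $m$ are unique, and that $\alpha_y\ne\alpha_x+\pi$.

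Let $\gamma$ be a shortest path from $x$ to $y$. It avoids $m$. By (F2), $\sigma_x\cup\gamma\cup\sigma_y$ is a simple closed curve, and each cut meets $\gamma$ at most once, transversally.

This curve bounds two discs. Let $\Delta_+$ be the one containing the directions $(\alpha_x,\alpha_y)$ at $m$, and let $\Delta_-$ be the other. Then $\Delta_+$ lies to the left of $\gamma$. The cuts that start in $\Delta_+$ are exactly those with parameters in $(t_x,t_y)$.

**Products of rotations.** Let $R_j$ be the plane rotation through $\kappa_j$ about $z_j$, and suppose $\sum_{j=1}^N|\kappa_j|=o(1)$. For any points $p,q$ and any $0\le k\le N$,
$$\begin{aligned}|p-R_1\cdots R_Nq|=\Big|p-q&+\sum_{j\le k}(1+o(1))\,i\kappa_j(z_j-p)\\&+\sum_{j>k}(1+o(1))\,i\kappa_j(z_j-q)\Big| .\end{aligned} \tag{19}$$
To see this, write the left side as $|R_k^{-1}\cdots R_1^{-1}p-R_{k+1}\cdots R_Nq|$. Then telescope both products, using $R_jw-w=(e^{i\kappa_j}-1)(w-z_j)$.

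Opposite rim points of $\mathbb D$ are joined by exactly two shortest paths, the upper and lower diameters. So $\Pi(\gamma)$ is uniformly within $o(1)$ of one of them.

**Case 1: the lower diameter.** Each cut follows a meridian, up to $o(1)$. If the cut with parameter $t$ meets $\gamma$, then either $t$ is within $o(1)$ of $\theta$ modulo $\pi$, or $r(t)\ge3/2$. The latter parameters have measure $O(\mathcal E)$. So the tips of the crossed cuts have total curvature $o(1)$.

Develop along $\gamma$, starting in the chart of $P$ at $x$. This gives
$$d(x,y)=|b_x-R_1\cdots R_Nb_y| .$$
There is one rotation for each crossed cut, in the order of crossing. If the tip is $v_l$, the rotation has centre $b_l$. Its angle is $+\omega_l$ if the cut starts in $\Delta_+$, and $-\omega_l$ otherwise. Indeed, in the first situation $\gamma$ passes from sector $l-1$ to sector $l$, and in the second it passes the opposite way.

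Apply (19), splitting at the midpoint of $\gamma$. Multiply the vector inside the absolute value by $e^{i\theta}$ and take the real part. We obtain
$$\begin{aligned}d(x,y)\ge{}&\operatorname{Re}(e^{i\theta}b_x)+\operatorname{Re}(e^{i(\theta+\pi)}b_y)\\&+2\int_{E_x}\operatorname{Im}\big((1+o(1))\Lambda_2(t,\theta)\big)\,dt\\&+2\int_{E_y}\operatorname{Im}\big((1+o(1))\Lambda_2(t,\theta+\pi)\big)\,dt .\end{aligned} \tag{20}$$
Here $E_x\subset(t_y-2\pi,t_y)$ consists of the parameters of cuts crossing the first half of $\gamma$. The set $E_y\subset(t_x,t_x+2\pi)$ corresponds to the second half.

A cut ending within $1/4$ of $[1,\theta+\pi]$ stays away from the meridian segment $\{[r,\theta]:1\le r\le2\}$. It therefore does not cross the first half of $\gamma$. So Lemma 5 applies on $E_x$, and symmetrically on $E_y$. Together with (12), this proves (18).

**Case 2: the upper diameter.** The whole triangle now lies in the preimage under $\Pi$ of an $o(1)$-neighbourhood of that diameter. Call this set $U$. It has curvature $o(1)$ and connected complement. Enlarging it slightly, we may assume that it also contains all shortest paths from $m$ to points of $\gamma$.

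One of $\Delta_\pm$ lies in $U$. After exchanging $x$ and $y$ if necessary, assume that it is $\Delta_+$. Its angle at $m$ is $\pi+o(1)$. By Gauss–Bonnet, its angles at $x$ and $y$ are $o(1)$.

No cut starting in $\Delta_-$ can cross $\gamma$. Such a cut would divide $\Delta_-$ into two geodesic triangles, one of which lies in $U$. That triangle would have an angle $2\pi-o(1)$ at $x$ or at $y$. This contradicts Gauss–Bonnet, because its curvature is $o(1)$.

It follows that every vertex in $\Delta_+$ has its entire cut in $\Delta_+$. Cut $\Delta_+$ along these cuts and develop it, starting with polar coordinates along $\sigma_x$. As in Section 3,
$$d(x,y)=|a_x-R_1\cdots R_Na_y| .$$
The rotations now correspond to the vertices $v_l\in\Delta_+$, in increasing order. They have centres $a_l$ and angles $-\omega_l$, whose absolute values sum to $o(1)$.

Apply (19), splitting at a parameter $t_j=\theta+\pi/2+o(1)$. Multiply by $e^{-i\theta}$ and take the real part. We obtain (20) with $\Lambda_1$ in place of $\Lambda_2$, and with leading terms
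$$\operatorname{Re}(e^{-i\theta}a_x)+\operatorname{Re}(e^{-i(\theta+\pi)}a_y).$$
The sets $E_x,E_y\subset(t_x,t_y)$ now consist of the parameters of enclosed vertices before and after the split. Each of these vertices is at distance at least $1-o(1)$ from the opposite test point. Lemma 5 and (12) again give (18).

### Step 5. Averaging

The left side of (18) is at most $D$. Average the resulting inequality over $\theta$. By (5), (10) and (14),
$$D\ge2-o(1)\,\mathcal E .$$
This proves Proposition 3. ∎

## 6. Proofs of Theorem A and the Corollary

*Proof of Theorem A.* There is a Hausdorff neighbourhood $\mathcal U$ of the flat unit disc in which every three-dimensional polytope has a base point satisfying, after normalization,
$$\tfrac\pi2D^2-A\ge\tfrac14\mathcal E. \tag{21}$$
Otherwise a sequence of exceptions would contradict Proposition 3.

Take $\mathcal U$ open, and suppose that $K\in\mathcal U$ satisfies $A\ge\frac\pi2D^2$. Approximate $K$ by three-dimensional polytopes. Before normalization, their numbers $|\hat a_1|$ lie between $\sqrt{A/2\pi}$ and $D$. So a subsequence of the normalizing scales has a positive finite limit. By (21), $\mathcal E\to0$. Lemma 2 shows that the surface of $K$ is isometric to a doubled disc. Thus (1), with its equality case, holds throughout $\mathcal U$.

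If Theorem A were false, there would be convex surfaces, none isometric to a doubled disc, with $D=2$, $A\ge2\pi$, and widths tending to zero. After rigid motions, a subsequence of the bodies would converge to a planar convex set. This set has Euclidean diameter at most $2$ and planar area at least $\pi$. By the equality case of the planar isodiametric inequality, it is a unit disc. The bodies would eventually lie in $\mathcal U$, a contradiction. ∎

*Proof of the Corollary.* First note that a convex body whose surface is isometric to $\mathbb D$ must be planar. Otherwise Pogorelov's theorem [9], that an isometry between boundaries of convex bodies extends to a rigid motion, would apply to the rotations of $\mathbb D$. The rim would then be a round circle in space. A convex body is the convex hull of the support of its curvature measure, so the body would be planar after all.

Suppose that case 1 or case 2 has counterexamples with $\eta\to0$. Scale them to $D=2$, translate, and pass to a Hausdorff limit. The limit surface has area at least $2\pi$. In case 1 it is isometric to $\mathbb D$ by (F1). In case 2 it has a point with $\bar r\le1$, so it is isometric to $\mathbb D$ by Theorem B. In both cases the widths tend to zero, contradicting Theorem A.

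For case 3, let $p$ be the given point and let $q$ belong to its cut locus. Every point $z$ lies on a shortest path from $p$ to some cut point $z'$. Hence
$$d(p,z)+d(z,q)\le d(p,z')+d(z',q)\le(1+\eta)D,$$
and case 2 applies. ∎

## 7. Proof of Theorem C

By approximation, assume that $M$ is smooth and $D=1$. Choose $x,y$ at distance $1$. Berger's lemma [4] says that every direction at either point makes an angle at most $\pi/2$ with some shortest path to the other. So finitely many shortest paths from $x$ to $y$ divide $M$ into at least two digons, all of whose angles are at most $\pi$.

Consider one digon $\Omega$, with angles $\alpha$ at $x$ and $\beta$ at $y$. Let $p$ be the greatest distance from a point of $\Omega$ to its boundary. Put
$$\varphi=\pi-\frac{\alpha+\beta}{2},\qquad\tau=\tan\frac\varphi2 .$$
The numbers $\pi-\varphi$ sum to $2\pi$ over all digons. By convexity, $\cot\frac\alpha2+\cot\frac\beta2\ge2\tau$.

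**Area inside $\Omega$.** Let $z\in\Omega$ have distance $w$ from the boundary. Let $\lambda$ be the distance from $x$, along a side, of a nearest boundary point. A shortest path from $x$ to $z$ stays in $\Omega$, and it makes an angle at most $\alpha/2$ with one of the sides. Hinge comparison at $x$ and at the nearest point gives
$$w\le d(x,z)\sin\frac\alpha2,\qquad d(x,z)^2\le\lambda^2+w^2 .$$
Combining this with the same argument at $y$, we get
$$w\cot\frac\alpha2\le\lambda\le1-w\cot\frac\beta2 .$$
In particular, $2\tau p\le1$. Along minimizing normals to a geodesic, the normal exponential map has Jacobian at most $1$. Therefore
$$\operatorname{area}\Omega\le2\int_0^p(1-2\tau w)\,dw=2p-2\tau p^2. \tag{22}$$

**Area outside $\Omega$.** Since $D=1$, every point outside $\Omega$ is within $1-p$ of it. Such a point is reached by a minimizing normal from a side, or by a minimizing ray from a corner. These rays lie in two sectors, of angles $\pi-\alpha$ and $\pi-\beta$. Jacobian comparison bounds the outside area by $2(1-p)+\varphi(1-p)^2$. Adding (22) gives
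$$A\le2+\varphi(1-p)^2-2\tau p^2. \tag{23}$$

**Combining the bounds.** For $u\ge v>0$, differentiation gives
$$G(u,v):=\max_{0\le\varphi<\pi}\Big(u\varphi-2v\tan\frac\varphi2\Big)=2u\arctan k-2vk,\qquad k=\sqrt{u/v-1}.$$
For $p_0=0.462$, this formula yields
$$G\big((1-p_0)^2,p_0^2\big)<0.057,\qquad G(0.3278,p_0^2)<0.102 .$$
If some digon has $p\ge p_0$, then (23) gives $A<2.057$.

Otherwise every digon has $p<p_0$. We claim that each then has area at most $0.3278(\pi-\varphi)$. If $2\tau p_0\le1$, then (22) gives
$$\operatorname{area}\Omega+0.3278\,\varphi\le2p_0+G(0.3278,p_0^2)<1.026<0.3278\,\pi .$$
If $2\tau p_0>1$, then $\pi-\varphi<\pi/2$, and (22) gives
$$\operatorname{area}\Omega\le\frac1{2\tau}=\frac12\tan\frac{\pi-\varphi}{2}\le\frac{\pi-\varphi}{\pi}.$$
This proves the claim. Summing over the digons gives $A\le0.3278\cdot2\pi<2.06$. ∎
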